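\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

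\title{Analytic linearization of proper groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real analytic groupoid is analytically linearizable around any saturated analytic submanifold over which it is proper. No compactness of the submanifold, the orbits or the source fibers is assumed. The proof rests on a version of Cartan's Theorem B for the orbit space. The same method shows that the analytic structure of a proper groupoid is unique up to Morita equivalence, and that every proper analytic action of an arbitrary Lie group preserves an analytic Riemannian metric.
\end{abstract}
\maketitle

\section{Introduction}

The linearization theorem is the basic structural result on proper Lie groupoids. It was conjectured by Weinstein \cite{We} and proved near a fixed point by Zung \cite{Z1}, for groupoids of class $C^h$ or $C^\infty$. In the smooth category it is now known around orbits \cite{Z2,CS} and around arbitrary saturated submanifolds \cite{HF}. Zung suggested that his theorem should have a real analytic version. Our aim is to prove the analytic theorem in the full generality of the smooth one.

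In what follows \emph{analytic} means real analytic and \emph{smooth} means $C^\infty$. All manifolds, including manifolds of arrows, are Hausdorff and second countable. Their components may have different, but bounded, dimensions. Submanifolds are embedded. We consider the following data:

i) An analytic groupoid $\Gamma\tto M$, that is, a Lie groupoid whose manifolds and structure maps are analytic. We write $s,t$ for the source and target, and $\Gamma|_N=s^{-1}(N)\cap t^{-1}(N)$. The groupoid is \emph{proper} if $(s,t):\Gamma\to M\times M$ is proper, and \emph{$s$-proper} if $s$ is proper.

ii) An analytic submanifold $S\subset M$ which is \emph{saturated}, that is, a union of orbits. We put $\Gamma_S=s^{-1}(S)=t^{-1}(S)$.

iii) The \emph{linear model} $\nu(\Gamma_S)\tto\nu(S)$, formed by the normal bundles of $\Gamma_S\subset\Gamma$ and $S\subset M$. It is the action groupoid of the normal representation of $\Gamma_S$ on $\nu(S)$.

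A \emph{linearization} around $S$ is a groupoid morphism $\psi:\nu(\Gamma_S)|_{\cV}\to\Gamma$, where $\cV\subset\nu(S)$ is an open neighborhood of the zero section, which is an open embedding and induces the identity on $\Gamma_S$ and on its normal bundle. It is \emph{full} if its image is $\Gamma|_{\cW}$, where $\cW=\psi(\cV)$. It is \emph{invariant} if, in addition, $\cV$ and $\cW$ are saturated.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Gamma\tto M$ be an analytic groupoid and $S\subset M$ a saturated analytic submanifold such that $\Gamma_S\tto S$ is proper. Then $\Gamma$ has an analytic linearization around $S$. It can be chosen full if $\Gamma$ is proper, and invariant if $\Gamma$ is $s$-proper.
\end{thm}

When $S$ is a fixed point, the only hypothesis of the first assertion is that its isotropy group is compact, and the last assertion is the analytic form of the main theorem of \cite{Z1}. The hypothesis on $\Gamma_S$ cannot be dropped. Moreover, a proper analytic groupoid may have a smooth invariant linearization and no analytic one. Examples are given in Remarks \ref{rem:flow} and \ref{rem:example}.

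The method gives more than linearization. Let $\Gamma$ be proper, with orbit space $X=M/\Gamma$. A \emph{control} is a family of compact sets $C_i\subset M$, whose images in $X$ form a locally finite family, together with numbers $\epsilon_i>0$. A section is \emph{finely approximated in $C^r$} by sections of a given kind if, for each control, one of them is $\epsilon_i$-close to it in the $C^r$-norm on every $C_i$.

\begin{thm}\label{thm:approx}
Let $E\to M$ be an analytic representation of a proper analytic groupoid $\Gamma$.

a) The cohomology of the complex of analytic cochains of $\Gamma$ with values in $E$ vanishes in positive degrees.

b) For every finite $r$, each smooth invariant section of $E$ is finely approximated in $C^r$ by analytic invariant sections.
\end{thm}

\begin{cor}\label{cor:actions}
Let $G$ be any Lie group. Every proper analytic $G$-manifold has an invariant analytic Riemannian metric. Two such manifolds which are equivariantly diffeomorphic are equivariantly analytically isomorphic.
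\end{cor}

Mart\'inez Torres \cite{MT} proved that every proper Lie groupoid has a compatible analytic structure. We obtain the corresponding uniqueness statement.

\begin{thm}\label{thm:unique}
Two proper analytic groupoids which are smoothly Morita equivalent are analytically Morita equivalent.
\end{thm}

Here Morita equivalence cannot be replaced by isomorphism; see Remark \ref{rem:example}.

Let us explain the proof of Theorem \ref{thm:main}. Following Meinrenken \cite{Me}, we look for a multiplicative vector field on $\Gamma$ which is Euler-like along $\Gamma_S$. In the smooth category one finds it by averaging. If the source fibers are not compact, the averaging needs a cut-off function, which destroys analyticity. We therefore average only on slices, where the fibers are compact. The resulting local solutions differ by a \v Cech cocycle on $X$. We show that $X$ is a closed subset of a complex space in which it has a basis of Stein neighborhoods. The sheaf containing our cocycle is not coherent in general, but it is built from two coherent sheaves on $X$ and one on $M$. Its cohomology therefore vanishes, and the local solutions can be glued.

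The closest earlier work is \cite{MT}, where Zung's iteration is shown to preserve analyticity for $s$-proper groupoids. I also recall a preprint of Fernandes and Jiang \cite{FJ}, which I have not been able to consult, on analytic linearization of $s$-proper groupoids around saturated submanifolds. No novelty is claimed for the $s$-proper case of Theorem \ref{thm:main}, nor for Section 2. Theorem \ref{thm:approx}(a) is the analytic counterpart of Crainic's vanishing theorem \cite{Cr}. Corollary \ref{cor:actions} was known for closed subgroups of Lie groups with finitely many components \cite{Ku,IK,Ka1}, and analytic metrics were known to exist on orbifolds \cite{Ka2}. Our use of Stein neighborhoods goes back to Grauert \cite{Gr} and, for quotients of proper actions, to Heinzner, Huckleberry and Kutzschebauch \cite{HHK}.

Section 2 constructs analytic linear charts, and Section 3 proves Theorem B on the orbit space. Theorem \ref{thm:main} is proved in Section 4, and the other results in Section 5.

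\section{The local model}

We use the following classical facts about an analytic manifold \cite{Ca,Gr,Wh}.
\begin{itemize}
\item[(G1)] It has an analytic Riemannian metric, and exact sequences of analytic vector bundles on it split.
\item[(G2)] Coherent analytic sheaves on it have no cohomology in positive degrees.
\item[(G3)] Given a locally finite family of compact sets $C_i$, integers $r_i$ and numbers $\epsilon_i>0$, a smooth section of an analytic vector bundle is $\epsilon_i$-close in $C^{r_i}(C_i)$, for all $i$, to some analytic section.
\end{itemize}
Recall also that integration along the fibers of a proper analytic submersion preserves analyticity. In particular, so does averaging over a compact Lie group.

\subsection{Euler-like vector fields}

Let $L\subset N$ be a closed analytic submanifold with ideal sheaf $I$. A vector field $Y$ which vanishes on $L$ is \emph{Euler-like} if $Yf-f\in I^2$ for all $f\in I$. We call it \emph{negligible} if it vanishes on $L$ and $Yf\in I^2$ for all $f\in I$. We will often use the following rule.
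\begin{itemize}
\item[$(*)$] Let $q:N\to N'$ be a surjective submersion with $L=q^{-1}(L')$, and let $Y$ vanish on $L$ and be $q$-related to $Y'$. Then $Y$ is Euler-like (resp.\ negligible) along $L$ if and only if $Y'$ is so along $L'$.
\end{itemize}
It holds because $I$ is generated by the pull-back of the ideal of $L'$.

The next lemma is the analytic form of a theorem of \cite{BLM}, with the proof of \cite{HH}.

\begin{lem}\label{lem:euler}
An analytic Euler-like field $Y$ determines a star-shaped open neighborhood $\cV$ of the zero section of $\nu(L)$ and an analytic open embedding $\psi:\cV\to N$, inducing the identity on $L$ and on $\nu(L)$. For each $v\in\nu(L)$, the curve $u\mapsto\psi(e^uv)$, defined when $e^uv\in\cV$, is a maximal trajectory of $Y$. If $f:(N,L)\to(N',L')$ relates two such fields, then $\nu(f)(\cV)\subset\cV'$ and $f\circ\psi=\psi'\circ\nu(f)$.
\end{lem}

\begin{proof}
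Take coordinates $(a,b)$ with $L=\{b=0\}$. Then $Y=R_1\partial_a+(b+R_2)\partial_b$, where $R_1$ has components in $I$ and $R_2$ in $I^2$. The deformation space $(N\times\R^*)\sqcup(\nu(L)\times\{0\})$ is an analytic manifold, with charts $(a,\beta,\tau)$ such that $b=\tau\beta$. In these charts the field $\widehat Y=\partial_\tau+\tau^{-1}Y$ on $N\times\R^*$ becomes
\[
\partial_\tau+\tau^{-1}R_1(a,\tau\beta)\,\partial_a+\tau^{-2}R_2(a,\tau\beta)\,\partial_\beta ,
\]
so it extends analytically across $\tau=0$. Let $\cV$ be the set of $v$ such that the trajectory of $(v,0)$ exists up to time $1$, and let $(\psi(v),1)$ be its endpoint. Then $\psi$ is an analytic open embedding.

For $c>0$, the map $(n,\tau)\mapsto(n,\tau/c)$, $(v,0)\mapsto(cv,0)$ sends $\widehat Y$ to $\widehat Y/c$. Hence the trajectory of $(v,0)$ exists at time $\tau>0$ exactly when $\tau v\in\cV$, and it is then at $(\psi(\tau v),\tau)$. On $\{\tau>0\}$ the trajectories of $\widehat Y$ are $(\gamma(\log\tau),\tau)$, with $\gamma$ a trajectory of $Y$. This gives the statement on trajectories. Letting $\tau\to0$ shows that $\psi$ induces the identity on $L$ and $\nu(L)$. Finally, $f$ induces a map of deformation spaces which relates $\widehat Y$ to $\widehat Y'$.
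\end{proof}

A vector field $Y$ on $\Gamma$ is \emph{multiplicative} if it is a groupoid morphism $\Gamma\to T\Gamma$. It then covers a vector field $Y_0$ on $M$, and its local flow respects products. The next lemma follows \cite{CMS,Me}.

\begin{lem}\label{lem:mult}
Let $Y$ be an analytic multiplicative field on a proper analytic groupoid $\Gamma$.

a) The trajectory of an arrow $g$ exists as long as those of $s(g)$ and $t(g)$ do.

b) If $Y$ is Euler-like along $\Gamma_S$, where $S$ is closed and saturated, then $\Gamma$ has a full analytic linearization around $S$.
\end{lem}

\begin{proof}
a) By properness, the trajectory of $g$ stays in a compact set whenever those of its two ends do.

b) Let $\psi:\cV_1\to\cW_1\subset\Gamma$ and $\psi_0:\cV\to\cW\subset M$ be the diffeomorphisms given by $Y$ and $Y_0$. They commute with $s$ and $t$, so $\cV_1\subset\nu(\Gamma_S)|_{\cV}$ and $\cW_1\subset\Gamma|_{\cW}$. If $s(v),t(v)\in\cV$, then by a) the trajectory $\psi(e^uv)$ exists up to $u=0$, so $v\in\cV_1$. If $s(g),t(g)\in\cW$, then their backward trajectories converge to points of $S$. The backward trajectory of $g$ therefore accumulates at a point of $\Gamma_S$, and so it meets $\cW_1$. As $\cW_1$ is a union of maximal trajectories, $g\in\cW_1$. Thus both inclusions are equalities.

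By $(*)$, the field $(Y,Y)$ on the manifold of composable pairs is Euler-like. Apply Lemma \ref{lem:euler} to the two projections and to the product map. For composable $v,w\in\cV_1$ we get $\psi(\tau v)\psi(\tau w)=\psi(\tau(vw))$ for small $\tau$. Both sides are analytic in $\tau\in[0,1]$, so they agree at $\tau=1$.
\end{proof}

\subsection{Linear charts}

A \emph{chart} centered at $y\in M$ is an analytic submanifold $B\ni y$, transverse to all the orbits that it meets, with an analytic isomorphism $\Gamma|_B\cong K\ltimes B$. Here $K$ is the isotropy group of $y$, and $B$ is identified with a ball centered at $y=0$ in an orthogonal representation $V$ of $K$.

\begin{prop}\label{prop:chart}
Each point of a proper analytic groupoid is the center of a chart. If $S$ is a closed saturated analytic submanifold, we can arrange that $S\cap B$ is empty or equals $V'\cap B$ for a subrepresentation $V'\subset V$.
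\end{prop}

\begin{proof}
Take a small analytic disc $D$ which is complementary to the orbit of $y$, meets it only at $y$, and is transverse to all orbits. Then $\Gamma|_D$ is proper with fixed point $y$. After shrinking $D$, it is $s$-proper and $y$ has arbitrarily small saturated neighborhoods; this follows, for instance, from the smooth linearization theorem \cite{CS}. Let $r$ be an analytic retraction onto $K=s^{-1}(y)$ of a neighborhood of $K$ in $\Gamma|_D$. After shrinking again, $(r,s):\Gamma|_D\to K\times D$ is an analytic diffeomorphism. The Euler field of a coordinate system at $y$ then gives an $s$-projectable analytic field $Z$ on $\Gamma|_D$ which is Euler-like along $K$.

Choose a positive analytic density on the bundle $\ker dt|_D$ of $\Gamma|_D$, and extend it to the $t$-fibers by left translations. Dividing by the total mass of the fibers, we get a left-invariant analytic family $\mu$ of probability measures. As in \cite{CS,Me}, put
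\[
Y(g)=\int_{t^{-1}(s(g))}Z(gh)\,Z(h)^{-1}\,d\mu(h),
\]
where the product is that of $T\Gamma$. The field $Y$ is analytic and vanishes on $K$. It is multiplicative, because the product of $T\Gamma$ is linear and $\mu$ is invariant. Its base field is given by $Y_0f(z)=\int_{t^{-1}(z)}Z(f\circ t)\,d\mu$. If $f(y)=0$, then $Z(f\circ t)-f\circ t$ vanishes to second order on $K=t^{-1}(y)$, so $Y_0f-f$ vanishes to second order at $y$. By $(*)$, $Y$ is Euler-like, and Lemma \ref{lem:mult} gives a chart.

If $y\notin S$, shrink $B$. If $y\in S$, then $S\cap B$ is an invariant analytic submanifold. Near $0$ it is the graph of an equivariant analytic map $\phi$ from its tangent space $V'$ to $V''=(V')^\perp$. Apply the change of coordinates $(a,b)\mapsto(a,b-\phi(a))$ and shrink $B$.
\end{proof}

For proper $\Gamma$, the orbit space $X$ is locally compact, second countable and metrizable, and $\pi:M\to X$ is open. For $U\subset X$ open we write $M_U=\pi^{-1}(U)$ and $\Gamma_U=\Gamma|_{M_U}$. A chart gives an open set $U=\pi(B)=B/K$ and a manifold $P=s^{-1}(B)$, on which $K$ acts on the right. The map $s:P\to B$ is an equivariant surjective submersion, and
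\begin{equation}\label{eq:bundles}
t:P\to M_U,\qquad P\times_BP\to\Gamma_U,\quad (p,q)\mapsto pq^{-1},
\end{equation}
are principal $K$-bundles. In particular, invariant analytic functions on $M_U$ correspond to $K$-invariant analytic functions on $B$. The same holds for invariant sections of a representation.

\section{Theorem B on the orbit space}

In this section $\Gamma$ is a proper analytic groupoid. In all sheaves on $X$ we allow complex coefficients; real solutions will be recovered by taking real parts. Let $\cO_X(U)$ be the algebra of invariant analytic functions $M_U\to\C$.

\subsection{Invariant analytic maps}

Fix a chart, with $U=B/K$. For a real representation $W$ of $K$, let $\cC(W)$ be the sheaf on $U$ of equivariant analytic maps from invariant open subsets of $B$ to $W_\C$. Let $\kappa=(\kappa_1,\dots,\kappa_m)$ be a system of generators of $\R[V]^K$, and let $Q=\kappa(V_\C)\subset\C^m$. This is an affine variety, the categorical quotient of $V_\C$ by $K^\C$. On $V$ the map $\kappa$ is proper and separates the orbits of $K$. It therefore identifies $U$ with a locally closed subset of $Q\cap\R^m$.

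\begin{lem}\label{lem:cov}
The sheaf $\cO_X|_U$ is the restriction to $U$ of the sheaf $\cO_Q$ of holomorphic functions, and $\cC(W)$ is the restriction of a coherent $\cO_Q$-module.
\end{lem}

\begin{proof}
We use three standard facts \cite{Lu,Sn,Ro,Sc}.

1) The sheaf which assigns to an open set $O\subset Q$ the $K^\C$-equivariant holomorphic maps $\kappa^{-1}(O)\to W_\C$ is coherent. For the trivial representation $W=\R$ it is $\cO_Q$.

2) The map $\kappa:V_\C\to Q$ sends closed invariant sets to closed sets. Every orbit in the fiber through $0$ has $0$ in its closure.

3) For $v\in V$, the orbit $K^\C v$ is closed, with stabilizer $K_v^\C$. Let $V_v$ be the normal space of $Kv$ in $V$. By Luna's slice theorem, the map $[g,n]\mapsto g(v+n)$ from $K^\C\times_{K_v^\C}(V_v)_\C$ to $V_\C$ is biholomorphic between neighborhoods of $[1,0]$ and $v$ which are unions of fibers of the quotient maps.

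We must show that restriction is an isomorphism from the stalk at $\kappa(v)$ of the sheaf in 1) to the stalk of $\cC(W)$. By 3) and the real slice theorem, neither stalk changes if $(K,V,v)$ is replaced by $(K_v,V_v,0)$. So assume $v=0$. An element of the second stalk is a power series converging on a ball $\Delta\subset V_\C$. Its homogeneous terms are $K$-equivariant polynomials, hence $K^\C$-equivariant. The series therefore converges on $K^\C\Delta$, and its sum is the unique equivariant extension to that set. By 2), applied to the complement of $K^\C\Delta$, this set contains the preimage of a neighborhood of $\kappa(0)$.
\end{proof}

It follows that $\cO_X$ is a coherent sheaf of rings and that $\cC(W)$ is coherent. Kernels, images and cokernels of maps of coherent $\cO_X$-modules are then coherent.

\subsection{Stein neighborhoods}

We will twice use the following standard principle.

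\begin{lem}\label{lem:principle}
Suppose that a property of open subsets of $X$ holds near each point, passes to open subsets, and is preserved by unions of two sets and by disjoint unions. Then it holds for $X$.
\end{lem}

\begin{proof}
It holds for relatively compact open sets. If $\ell:X\to[0,\infty)$ is continuous and proper, then $X$ is the union of $\{\ell\notin\mathbb Z\}$ and $\{\ell\notin\mathbb Z+\frac12\}$. Each of these is a disjoint union of relatively compact open sets.
\end{proof}

\begin{prop}\label{prop:B}
Let $\cF$ be a coherent $\cO_X$-module. Then $X$ is a closed subset of a finite-dimensional reduced complex space $\Omega$, with $\cO_X=\cO_\Omega|_X$, such that $\cF$ is the restriction of a coherent sheaf on $\Omega$. The set $X$ has a basis of Stein neighborhoods in $\Omega$, and $H^q(X,\cF)=0$ for all $q>0$.
\end{prop}

\begin{proof}
\emph{Construction of $\Omega$.} This is the gluing procedure of \cite{Ca,WB}. Call an open set $U\subset X$ good if the first assertion holds over $U$, with a Hausdorff space of dimension at most $\dim M$. Small open sets are good by Lemma \ref{lem:cov}, since a local presentation of $\cF$ extends to a neighborhood in $Q$. Open subsets and disjoint unions of good sets are good. By Lemma \ref{lem:principle}, it remains to treat the union of two good sets $U_1\subset\Omega_1$ and $U_2\subset\Omega_2$.

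An isomorphism of analytic local algebras comes from a unique isomorphism of germs. Also, a section of a sheaf over a subset of a metrizable space extends to a neighborhood \cite[II.3.3]{Go}. Hence the identity over $U_1\cap U_2$ extends to an isomorphism $\theta:O_1\to O_2$ between open sets $O_i\subset\Omega_i$, together with their coherent sheaves, where $O_i\cap U_i=U_1\cap U_2$.

Choose a continuous function $f:U_1\cup U_2\to[0,1]$ equal to $0$ outside $U_2$ and to $1$ outside $U_1$. Extend $f|_{U_i}$ continuously to $f_i$ on $\Omega_i$, and shrink $O_1,O_2$ so that $|f_1-f_2\circ\theta|<1/12$. Put
\[
\Omega_1'=\{f_1<1/4\}\cup(O_1\cap\{f_1<2/3\}),\qquad \Omega_2'=\{f_2>1/3\}.
\]
These open sets meet $U_1$ and $U_2$ in $\{f<2/3\}$ and $\{f>1/3\}$ respectively. If $(z,w)\in\Omega_1'\times\Omega_2'$ lies in the closure of the graph of $\theta$, then $f_1(z)>1/4$, so $z\in O_1$ and $w=\theta(z)$. Thus the graph is closed in $\Omega_1'\times\Omega_2'$. Gluing along it gives a Hausdorff space containing $U_1\cup U_2$ as a closed subset, so $U_1\cup U_2$ is good.

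\emph{Stein neighborhoods.} By Lemma \ref{lem:cov}, after shrinking $\Omega$ we can cover it by open sets with holomorphic embeddings $\kappa^{(i)}$ into affine spaces which are real on $X$. With a subordinate smooth partition of unity $\chi_i$, put
\[
\varphi=\sum_i\chi_i\,|\operatorname{Im}\kappa^{(i)}|^2 .
\]
Then $\varphi\ge0$ and $\varphi|_X=0$. Given $x\in X$, embed a neighborhood of $x$ by some $\kappa^{(i_0)}$ with $\chi_{i_0}(x)>0$. Extend the relevant $\chi_i$ smoothly, and the $\kappa^{(i)}$ holomorphically, to the ambient space. Since $\operatorname{Im}\kappa^{(i)}(x)=0$, the Levi form at $x$ of the resulting extension of $\varphi$ is $\frac12\sum\chi_i(x)|d\kappa^{(i)}|^2$. This form is positive definite, so $\varphi$ is strictly plurisubharmonic near $X$.

Let $O$ be any open neighborhood of $X$ on which this is so. Take a locally finite smooth partition of unity $(\theta_k)_{k\ge1}$ of $O$ with compact supports. Choose positive numbers $c_k\to0$ so small that each $2^{-k}\varphi-c_k\theta_k$ is strictly plurisubharmonic. Then $u=\varphi-\sum c_k\theta_k$ is strictly plurisubharmonic and negative on $X$. For $c>0$, the set $\{u\le-c\}$ is compact, because it lies in the union of the finitely many supports with $c_k\ge c$. So $-\log(-u)$ is a strictly plurisubharmonic exhaustion of $\{u<0\}$. By Narasimhan's theorem \cite{Na2}, this neighborhood of $X$ is Stein.

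Finally, $H^q(X,\cF)$ is the direct limit of the cohomology groups of the neighborhoods of $X$ \cite[II.4.11]{Go}. For $q>0$ it vanishes by Cartan's Theorem B.
\end{proof}

\section{Proof of linearization}

\subsection{The sheaf of multiplicative vector fields}

Let $\Gamma$ be proper and let $S$ be a closed saturated analytic submanifold, possibly empty. Let $A=\ker ds|_M$ be the Lie algebroid, with anchor $\rho$. Define two $\cO_X$-modules:
\begin{itemize}
\item $\cN(U)$ consists of the analytic multiplicative fields on $\Gamma_U$ which are negligible along $\Gamma_S$;
\item $\cL(U)$ consists of the analytic sections of $A$ over $M_U$ which vanish on $S$.
\end{itemize}
For a section $\alpha$ of $A$, let $\alpha^r$ be its right-invariant extension and $\alpha^l$ the image of $\alpha^r$ under inversion. The field $\delta\alpha=\alpha^r+\alpha^l$ is multiplicative, with base field $\rho(\alpha)$. A combination of fields tangent to a submanifold, with coefficients vanishing on it, is negligible. So we get an $\cO_X$-linear map $\delta:\cL\to\cN$.

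\begin{lem}\label{lem:key}
The sheaves $\ker\delta$ and $\coker\delta$ are coherent. Each point of $X$ has a neighborhood $U$ such that $\Gamma_U$ carries an analytic multiplicative field which is Euler-like along $\Gamma_S$.
\end{lem}

\begin{proof}
Work in a chart as in Proposition \ref{prop:chart}, and put $P_S=P\cap\Gamma_S$. If $S\cap B$ is not empty, write $V=V'\oplus V''$ with coordinates $(a,b)$. If it is empty, all vanishing conditions below are void.

Let $Z$ be a $K$-invariant $s$-projectable field on $P$. By \eqref{eq:bundles}, the field $(Z,Z)$ on $P\times_BP$ descends to a field $Y_Z$ on $\Gamma_U$:
\[
Y_Z(pq^{-1})=Z(p)\,Z(q)^{-1}.
\]
This formula shows that $Y_Z$ is multiplicative. By $(*)$, $Y_Z$ is Euler-like or negligible whenever $Z$ is so along $P_S$. Using a $K$-invariant analytic metric on $P$, we can lift invariant fields on $B$ orthogonally to the fibers of $s$. The lift $Z$ of $b\,\partial_b$ gives an Euler-like field $Y_Z$. This proves the second assertion.

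Let $\cP$ be the sheaf on $U$ of those analytic $Z$ which are negligible. Let $\cT\subset\cC(V)$ be the sheaf of negligible invariant fields on $B$, and $\cK\subset\cC(\fk)$ the sheaf of maps vanishing on $S\cap B$, where $\fk$ is the Lie algebra of $K$. We claim that there are exact sequences
\begin{equation}\label{eq:exact}
0\to\cL\to\cP\to\cT\to0,\qquad 0\to\cK\to\cP\to\cN\to0 .
\end{equation}
In the first one the maps are $\alpha\mapsto\alpha^r|_P$ and projection by $s$. It is exact because the $K$-invariant $s$-vertical fields on $P$ are exactly the fields $\alpha^r|_P$, and because of the lifts just described.

In the second one, $\xi\in\cK$ is sent to the field whose value at $p$ is the fundamental vector of $\xi(s(p))$, and $Z$ is sent to $Y_Z$. We have $Y_Z=0$ exactly when $(Z,Z)$ is tangent to the $K$-orbits in $P\times_BP$. This means that $Z$ comes from some $\xi$.

For surjectivity, let $Y$ be a section of $\cN$. By transversality and (G1), there is an analytic bundle map $\lambda:TM|_B\to A|_B$ with $v-\rho(\lambda v)\in TB$ for all $v$. Put $\alpha=\lambda(Y_0|_B)$ and $Z'=Y|_P-\alpha^l$. This makes sense because $\alpha^l(p)$ depends only on $\alpha(s(p))$. The field $Z'$ is tangent to $P$, is $s$-projectable, and vanishes on $P_S$. Since $\alpha^l(p)\alpha^l(q)^{-1}=0$ when $s(p)=s(q)$, the field $(Z',Z')$ projects to $Y$. The average $Z$ of $Z'$ over $K$ has the same properties, so $Y_Z=Y$. As $Z$ is $t$-related to $Y_0$, it is negligible by $(*)$. This proves \eqref{eq:exact}.

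The composite $\cL\to\cP\to\cN$ is $\delta$. Hence \eqref{eq:exact} gives
\[
\ker\delta\cong\ker(\cK\to\cT),\qquad \coker\delta\cong\coker(\cK\to\cT).
\]
It remains to see that $\cK$ and $\cT$ are coherent. If $S\cap B$ is empty, they are $\cC(\fk)$ and $\cC(V)$. Otherwise, by Taylor's formula and averaging, they are the images of the maps
\begin{gather*}
\cC(\Hom(V'',\fk))\to\cC(\fk),\\
\cC\bigl(\Hom(V'',V')\oplus\Hom(S^2V'',V'')\bigr)\to\cC(V),
\end{gather*}
given by evaluation on $b$ and on $(b,b^2)$. In both cases Lemma \ref{lem:cov} applies.
\end{proof}

\begin{prop}\label{prop:N}
We have $H^q(X,\cN)=0$ for $q>0$, and every global section of $\coker\delta$ lifts to a global section of $\cN$.
\end{prop}

\begin{proof}
The sheaf $\cL$ is the direct image under $\pi$ of a coherent analytic sheaf on $M$. By (G2), applied to each $M_U$, the higher direct images of that sheaf vanish. So $H^q(X,\cL)$ equals its cohomology on $M$, which is zero for $q>0$. By Lemma \ref{lem:key} and Proposition \ref{prop:B}, $\ker\delta$ and $\coker\delta$ have no higher cohomology either. The long exact sequences of
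\[
0\to\ker\delta\to\cL\to\delta\cL\to0,\qquad 0\to\delta\cL\to\cN\to\coker\delta\to0
\]
give the vanishing first for $\delta\cL$, then for $\cN$. The lifting follows from $H^1(X,\delta\cL)=0$.
\end{proof}

\subsection{A proper neighborhood of $\Gamma_S$}

\begin{lem}\label{lem:nbhd}
Let $\Gamma$ be a Lie groupoid and $S$ a closed saturated submanifold such that $\Gamma_S$ is proper. Then $\Gamma_S$ lies in an open subgroupoid $\Gamma'\tto\cW$ which is proper.
\end{lem}

\begin{proof}
Choose proper continuous functions $\ell:M\to[0,\infty)$ and $\ell_1:\Gamma\to[0,\infty)$, with $\ell_1$ invariant under inversion. Since $\Gamma_S\to M\times M$ is proper, there is a continuous function $\phi$ such that $\ell_1<\phi(\ell\circ s+\ell\circ t)$ on $\Gamma_S$. Let $F'\subset\Gamma$ be the open set defined by this inequality, and $F$ the closed set defined by the corresponding weak inequality. The map $(s,t)$ is proper on $F$. Therefore the sets
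\begin{align*}
T_1&=\{y\in M:\ 1_y\notin F'\},\qquad T_2=(s,t)(F\setminus F'),\\
T_3&=\{(t(g),s(g),s(h)):\ g,h\in F,\ s(g)=t(h),\ gh\notin F'\}
\end{align*}
are closed in $M$, $M^2$ and $M^3$. As $S$ is saturated, no point of any $T_k$ has a coordinate in $S$.

For each point of each $T_k$, select those coordinates at which $\ell$ is largest. Let $D\subset M$ be the set of all selected points. It is closed, because $\ell$ is proper, and it does not meet $S$. The open set $\cW=M\setminus D$ satisfies $\cW^k\cap T_k=\emptyset$ for $k=1,2,3$. Hence $\Gamma'=F'\cap\Gamma|_{\cW}=F\cap\Gamma|_{\cW}$ is open, is proper over $\cW\times\cW$, contains the units of $\cW$, and is closed under inversion and products.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\overline S\setminus S$ is closed and saturated. Removing it, we may assume that $S$ is closed.

Suppose first that $\Gamma$ is proper. By Lemma \ref{lem:key}, there are an open cover $(U_i)$ of $X$ and analytic multiplicative Euler-like fields $Y_i$ on $\Gamma_{U_i}$. The differences $Y_i-Y_j$ form a cocycle with values in $\cN$. By Proposition \ref{prop:N}, $Y_i-Y_j=Y_i'-Y_j'$ with $Y_i'\in\cN(U_i)$. The real parts of the fields $Y_i-Y_i'$ glue to an analytic multiplicative Euler-like field on $\Gamma$. Lemma \ref{lem:mult} gives a full linearization $\psi$.

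If only $\Gamma_S$ is proper, apply this to the subgroupoid of Lemma \ref{lem:nbhd}, which has the same linear model.

Finally, let $\Gamma$ be $s$-proper. The neighborhood $\cW$ of $S$ contains the saturated open neighborhood $\cW'=M\setminus s(t^{-1}(M\setminus\cW))$. The linear model is $s$-proper as well, so $\psi^{-1}(\cW')$ contains a saturated open neighborhood $\cV'$ of the zero section. Since $\psi$ is full and $\psi(\cV')\subset\cW'$, the set $\psi(\cV')$ is saturated. The restriction of $\psi$ over $\cV'$ is an invariant linearization.
\end{proof}

\begin{remark}\label{rem:flow}
Some hypothesis on $\Gamma_S$ is needed. The action groupoid of the flow of $(1-\cos\theta)\partial_\theta$ on the circle is not linearizable at $\theta=0$, since its linear model is a trivial action. Note also that Lemma \ref{lem:nbhd} and \cite{HF} give the first assertion of Theorem \ref{thm:main} in the smooth category.
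\end{remark}

\section{Approximation and uniqueness}

\subsection{A substitute for partitions of unity}

Let $\Gamma$ be proper and $\cF$ coherent on $X$. Take $\Omega$ Stein as in Proposition \ref{prop:B}, and write $\cF$ also for the extended sheaf. There is a proper injective holomorphic map from $\Omega$ to an affine space \cite{Na1}. The real and imaginary parts of its restriction to $X$ are sections of $\cO_X$, so they extend holomorphically to a smaller Stein neighborhood. We may thus assume given a holomorphic map $j:\Omega\to\C^n$ which restricts to a closed topological embedding $X\to\R^n$. Functions on $\R^n$ or $\C^n$ will be pulled back by $j$ without change of notation.

Recall that $\cF(\Omega)$ generates all stalks and is a Fr\'echet module over $\cO(\Omega)$. Its maps to the finite-dimensional spaces $\cF_x/\fm_x^l\cF_x$ are continuous \cite{GR}.

\begin{lem}\label{lem:sum}
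Let $e_k\in\cF(\Omega)$, let $g_k\in C_c^\infty(\R^n)$ have locally finite supports, and let $\eta_k$ be positive continuous functions on $\R^n$. For every finite $r$ there are entire functions $f_k$ such that $\sum f_ke_k$ converges in $\cF(\Omega)$, and $|\partial^\gamma(f_k-g_k)|<\eta_k$ on $\R^n$ for $|\gamma|\le r$.
\end{lem}

\begin{proof}
For any smooth $g$ and positive continuous $\eta$ on $\R^n$, there is an entire $f$ with $|\partial^\gamma(f-g)|<\eta$ for $|\gamma|\le r$ \cite{FG}. We claim that if $g$ has compact support and vanishes for $|x|\le2R$, then $f$ can also be taken arbitrarily small on the complex ball $|z|\le R$.

Let $\theta$ be a smooth function on $\R$, equal to $0$ on $(-\infty,3R^2]$ and to $1$ on $[4R^2,\infty)$. Let $\theta_\lambda$ be its convolution with $\sqrt{\lambda/\pi}\,e^{-\lambda u^2}$, an entire function. As $\lambda\to\infty$, it tends to $\theta$ uniformly on $\R$ with all derivatives, and to $0$ uniformly on the disc $|u|\le R^2$. Evaluate these functions at $z_1^2+\dots+z_n^2$, and put $f=\theta_\lambda f_0$, where $f_0$ is an entire approximation of $g$. On $\R^n$ we have
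\[
f-g=\theta_\lambda(f_0-g)+(\theta_\lambda-\theta)g .
\]
The derivatives of $\theta_\lambda(|x|^2)$ have polynomial bounds independent of $\lambda$. So we can choose $f_0$ to make the first term, with its derivatives up to order $r$, smaller than $\eta/2$ for all $\lambda$. Taking $\lambda$ large then proves the claim.

Let $\|\cdot\|_l$ be increasing seminorms defining the topology of $\cF(\Omega)$. For each $l$ there is a compact set $L_l\subset\Omega$ such that $\|fe\|_l\le c(l,e)\sup_{L_l}|f|$. The supports of the $g_k$ go to infinity. By the claim, there is a sequence $l_k\to\infty$ for which we can achieve $\|f_ke_k\|_{l_k}<2^{-k}$ for all large $k$. The series then converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
On a small chart, averaging a trivialization of $E$ identifies $E|_B$ equivariantly with $B\times W$, where $W=E_0$. So the sheaf $\cE$ of invariant analytic sections is locally $\cC(W)$, and it is coherent.

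a) The analytic $q$-cochains of $\Gamma_U$ form a sheaf $\cE^q$ on $X$. It is the direct image of a locally free sheaf on the manifold of composable $q$-tuples. As in Proposition \ref{prop:N}, it has no higher cohomology. Over a chart, a cocycle $c$ of degree $q>0$ is the coboundary of the analytic cochain
\[
(g_1,\dots,g_{q-1})\mapsto(-1)^q\int c(g_1,\dots,g_{q-1},p)\,dp .
\]
The integral is over the fiber of $t:P\to M_U$ at $s(g_{q-1})$, or at the given point of $M_U$ if $q=1$, with its Haar probability measure. Indeed, these measures are invariant under left translations, so it suffices to integrate the cocycle identity. Thus $\cE^\bullet$ is an acyclic resolution of $\cE$, and its complex of global sections computes $H^q(X,\cE)=0$.

b) Let $\sigma$ be a smooth invariant section. We first show that each $x\in X$ has a neighborhood $U$ such that $\sigma$ is a $C^r$-limit of elements of $\cE(\Omega)$ on compact subsets of $M_U$. Take a chart centered over $x$. By Weierstrass' theorem and averaging, $\sigma|_B$ is such a limit of equivariant polynomials. By Hilbert's theorem, these form a module over $\C[\kappa_1,\dots,\kappa_m]$ with finitely many generators $w_b$. Choose finitely many elements of $\cO(\Omega)$ generating $\fm_x$. Near $x$, each $\kappa_a$ is a convergent power series in them. Each $w_b$ is a finite combination of elements of $\cE(\Omega)$ with such series as coefficients. Truncating the series approximates all the $\kappa_a$ and $w_b$ over one neighborhood $U$, and hence every equivariant polynomial. This proves the local statement.

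Now let a control be given. Choose a locally finite smooth partition of unity $(g_k)_{k\ge1}$ on $\R^n$ with compact supports, each of which meets $X$ inside such a set $U$. Each support meets only finitely many of the sets $j\pi(C_i)$. So we can choose $e_k\in\cE(\Omega)$, and then $f_k$ by Lemma \ref{lem:sum}, such that for all $i$
\[
\|g_k(e_k-\sigma)\|_{C^r(C_i)}<2^{-k-1}\epsilon_i,\qquad \|(f_k-g_k)e_k\|_{C^r(C_i)}<2^{-k-1}\epsilon_i .
\]
The $r$-jet of a section of $\cE$ at a point over $x$ depends only on its class modulo $\fm_x^{r+1}\cE_x$. Hence the jets of $e=\sum f_ke_k$ can be computed term by term, and $\|e-\sigma\|_{C^r(C_i)}<\epsilon_i$. The real part of $e$ is the required section.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:actions}]
A proper $G$-manifold $M$ has a smooth invariant metric \cite{Pa}. Apply Theorem \ref{thm:approx}(b) to $G\ltimes M$ and $E=S^2T^*M$, with compact sets whose images cover $M/G$. A close enough approximation is positive definite on these sets, hence everywhere.

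Let $\phi:M\to M'$ be an equivariant diffeomorphism, and fix an invariant metric on $M'$. On an invariant open neighborhood of the graph of $\phi$, the formula $\sigma(y,z)=\exp_z^{-1}\phi(y)$ defines a smooth invariant section of the pull-back of $TM'$. It vanishes on the graph, and its derivative in $z$ is invertible there. Fix a thin closed invariant tube around the graph, whose fibers over $M$ are balls. An analytic invariant section close enough to $\sigma$ in the fine $C^1$ sense has exactly one zero in each ball, and this zero is nondegenerate. By invariance, this need only be checked over the compact sets of a control. The zeros form the graph of an analytic equivariant map $\phi'$, as $C^1$-close to $\phi$ as we wish.

We may therefore assume that $\phi^{-1}\phi'$ is a local diffeomorphism, is homotopic to the identity, and induces a proper map of $M/G$. Since it is equivariant and the action is proper, it is a proper map. So it is a covering homotopic to the identity, hence a diffeomorphism.
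\end{proof}

\begin{lem}\label{lem:field}
Let $\widetilde Y$ be a smooth multiplicative field on a proper analytic groupoid. Then $\widetilde Y_0$ is finely approximated in $C^0$ by base fields of analytic multiplicative fields.
\end{lem}

\begin{proof}
Fix a control and a Riemannian metric on $M$. Take $S=\emptyset$ in Section 4 and put $\cH=\coker\delta$. For $v\in T_yM$, let $[v]$ be its class modulo $\rho(A_y)$. The quotient norm $|[v]|$ is upper semicontinuous on $TM$. By Proposition \ref{prop:N}, each $e\in\cH(\Omega)$ is represented by an analytic multiplicative field $Y$ on $\Gamma$. The vector $[e](y)=[Y_0(y)]$ depends only on the class of $e$ in $\cH_x/\fm_x\cH_x$, where $x=\pi(y)$.

Along an orbit, the vectors $[Y_0(y)]$ of a multiplicative field are permuted by the normal representation. They are thus determined by a $K$-fixed vector of $V$ in a chart centered on the orbit. Every fixed vector arises from a local section of $\cH$, namely a constant field on $B$, and therefore from an element of $\cH(\Omega)$. So for each $x$ there is $e\in\cH(\Omega)$ with $[e]=[\widetilde Y_0]$ along the orbit $x$. By semicontinuity, for all $i$ we have $|[e]-[\widetilde Y_0]|<\epsilon_i/2$ at the points of $C_i$ over some neighborhood of $x$.

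Choose a partition of unity $g_k$ on $\R^n$ subordinate to these neighborhoods, with corresponding sections $e_k$. Lemma \ref{lem:sum} gives a sum $\sum f_ke_k$ satisfying the same estimate with $\epsilon_i$ on the whole of $C_i$. Lifting it and taking the real part, we get an analytic multiplicative field $Y$ with $|[Y_0-\widetilde Y_0]|<\epsilon_i$ on $C_i$.

The conditions $|Y_0+\rho(\alpha)-\widetilde Y_0|<\epsilon_i$ on $C_i$, imposed on a section $\alpha$ of $A$, are open, convex and solvable at each point. They have a smooth solution by a partition of unity, and an analytic one by (G3). The required field is $Y+\delta\alpha$.
\end{proof}

\subsection{Extension of analytic structures}

All analytic structures below are compatible with the given smooth ones.

\begin{lem}\label{lem:bundle}
Let $\Gamma\tto M$ be a proper analytic groupoid and $H$ a compact Lie group. Let $R\to M$ be a smooth principal $H$-bundle with a smooth action of $\Gamma$ commuting with $H$. Then $R$ has an analytic structure for which the bundle and the action are analytic.
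\end{lem}

\begin{proof}
We use Lemma \ref{lem:principle}. Over a chart, radial transport for a $K$-invariant connection identifies $R|_B$ with $B\times H$, where $K$ acts through a homomorphism $K\to H$. This is analytic, and the structure extends over $M_U$ by \eqref{eq:bundles}. Only the union of two open sets $U_1,U_2$, with structures $\omega_1,\omega_2$, needs an argument.

Embed $H$ in $O(d)$, and let $E_1,E_2$ be the associated analytic representations over $U_1\cap U_2$. The $H$-equivariant maps between corresponding fibers of $(R,\omega_1)$ and $(R,\omega_2)$ form an analytic subbundle of $\Hom(E_1,E_2)$. Nearest-point projection is an equivariant analytic retraction of a neighborhood onto it. Approximate the identity section by Theorem \ref{thm:approx}(b), and project. We get an equivariant analytic isomorphism $(R,\omega_1)\to(R,\omega_2)$ over $U_1\cap U_2$. It has the form $\exp\xi$, with $\xi$ a smooth invariant section of the adjoint bundle.

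Let $\chi_1,\chi_2$ be a smooth invariant partition of unity subordinate to $U_1,U_2$. The automorphisms $\exp(\chi_2\xi)$ and $\exp(-\chi_1\xi)$ extend by the identity over $U_1$ and $U_2$ respectively. The images of $\omega_1$ and $\omega_2$ under them agree over $U_1\cap U_2$.
\end{proof}

The next lemma adapts an extension argument used in \cite{Il,MT}.

\begin{lem}\label{lem:extend}
Let $\Lambda\tto N\sqcup B$ be a smooth proper groupoid with $\Lambda|_B=K\ltimes B$, where $B$ is an invariant open subset of an orthogonal representation $V$ of a compact Lie group $K$. Then every analytic structure on the groupoid $\Lambda|_N$ extends to $\Lambda$.
\end{lem}

\begin{proof}
Let $R$ be the manifold of arrows from $B$ to $N$. It is a principal $K$-bundle over the open set $N'=t(R)$, with an action of $\Lambda|_{N'}$. Make it analytic by Lemma \ref{lem:bundle}. The action of $\Lambda|_{N'}$ is free and proper, with quotient map $s:R\to B'$, where $B'=s(R)$ is open in $B$. So $B'$ inherits an analytic structure $\omega$ for which $s$ and the action of $K$ are analytic.

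Approximate the inclusion $(B',\omega)\to V$ by (G3), and average over $K$ to get an equivariant analytic map $f$. If the approximation is good enough towards the boundary of $B'$, then $f-\mathrm{id}$ extends by zero to a smooth map on $V$. We can also arrange that its derivative has norm at most $1/2$. Then $f$ extends to an equivariant diffeomorphism of $V$ which is the identity outside $B'$, and so preserves $B'$ and $B$. The pull-back under $f$ of the standard analytic structure of $B$ extends $\omega$.

Give $K\times B$ the product structure, and give $R^{-1}$ the structure transported by inversion. Every product in $\Lambda$ is then given by the product of $\Lambda|_N$ or $K\ltimes B$, by one of the two analytic actions on $R$, or by their division maps. So $\Lambda$ is analytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $\Gamma_0\tto M_0$ and $\Gamma_1\tto M_1$ be the two groupoids. A smooth Morita equivalence gives a smooth proper groupoid $\Lambda\tto M_0\sqcup M_1$ which restricts to them, and all of whose orbits meet both $M_0$ and $M_1$. Choose charts $B_i\subset M_0$, of radii $4r_i$, whose images in the orbit space are locally finite. Write $B_i(l)$ for the concentric ball of radius $lr_i$. We can arrange that the union of the $B_i(1)$ meets every orbit.

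Regard $\R$ as a unit groupoid, with coordinate $\tau$. Let $\widetilde\Lambda$ be the pull-back of $\Lambda\times\R$ to
\[
\bigl(M_0\times(-\infty,\tfrac13)\bigr)\sqcup\bigl(M_1\times(\tfrac23,\infty)\bigr)\sqcup\bigsqcup_i(B_i\times\R).
\]
This is a smooth proper groupoid. Over the first two pieces it is the disjoint union of the analytic groupoids $\Gamma_0\times(-\infty,\frac13)$ and $\Gamma_1\times(\frac23,\infty)$. Adding the pieces $B_i\times\R$ one at a time, Lemma \ref{lem:extend} extends this analytic structure to $\widetilde\Lambda$. The invariant function $\tau$ is analytic on the saturation of the first two pieces. So the restrictions of $\widetilde\Lambda$ to $\{\tau=0\}$ and $\{\tau=1\}$ are analytic groupoids. They are analytically Morita equivalent to $\Gamma_0$ and $\Gamma_1$ respectively.

The field $\partial_\tau$ is smooth and multiplicative. By Lemma \ref{lem:field}, there is an analytic multiplicative field $Y$ such that, in the original Euclidean coordinates,
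\[
|Y_0-\partial_\tau|<\tfrac12\min(1,r_i)\quad\text{on }\overline{B_i(3)}\times[-1,2].
\]
Every trajectory starting in $O_0=\bigsqcup B_i(2)\times\{0\}$ then crosses $\{\tau=1\}$ transversally in time less than $2$, having moved less than $r_i$ in $B_i$. The first-hit map is an analytic diffeomorphism from $O_0$ onto an open set $O_1\subset\{\tau=1\}$. The same estimate, used backwards, shows that $O_1$ contains every $B_i(1)\times\{1\}$. Thus $O_0$ and $O_1$ meet all the orbits in their respective levels.

Let $g$ be an arrow between two points of $O_0$. By Lemma \ref{lem:mult}(a), its trajectory exists up to the smaller of their hitting times. As $\tau$ is invariant, these two times are equal. The same argument applies backwards from $O_1$. Hence the flow of $Y$ gives an analytic isomorphism $\widetilde\Lambda|_{O_0}\to\widetilde\Lambda|_{O_1}$, and $\Gamma_0$ is analytically Morita equivalent to $\Gamma_1$.
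\end{proof}

\begin{remark}\label{rem:example}
For a closed set $C\subset\R^2$, let $\Gamma^C$ be the groupoid of pairs of points of $\R^2\sqcup(\R^2\setminus C)$ with the same image in $\R^2$. It is proper and analytic. Its orbit space is $\R^2$, and $C$ is the set of one-point orbits. Take $C=\{x=0\}$ and $C'=\{x=\phi(y)\}$, where $\phi(y)=e^{-1/y^2}$ and $\phi(0)=0$. The map $(x,y)\mapsto(x+\phi(y),y)$ induces a smooth isomorphism $\Gamma^C\to\Gamma^{C'}$. This isomorphism is a smooth invariant linearization of $\Gamma^{C'}$ around the preimage of the $x$-axis.

An analytic isomorphism, or an analytic invariant linearization, would carry a piece of $C$ analytically onto a neighborhood of the origin in $C'$. This is impossible, since $C'$ is not an analytic curve there. So ``Morita equivalent'' cannot be replaced by ``isomorphic'' in Theorem \ref{thm:unique}. Likewise ``full'' cannot be replaced by ``invariant'' in Theorem \ref{thm:main}, even when a smooth invariant linearization exists.
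\end{remark}

\begin{thebibliography}{99}

\bibitem{BLM} H. Bursztyn, H. Lima and E. Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019).

\bibitem{Ca} H. Cartan, \emph{Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes}, Bull. Soc. Math. France 85 (1957).

\bibitem{Cr} M. Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. 78 (2003).

\bibitem{CMS} M. Crainic, J. N. Mestre and I. Struchiner, \emph{Deformations of Lie groupoids}, arXiv:1510.02530.

\bibitem{CS} M. Crainic and I. Struchiner, \emph{On the linearization theorem for proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{HF} M. del Hoyo and R. L. Fernandes, \emph{Riemannian metrics on Lie groupoids}, J. Reine Angew. Math. 735 (2018).

\bibitem{FJ} R. L. Fernandes and N. Jiang, \emph{Analytic linearization and holomorphic extensions of proper groupoids}, preprint (cited from memory; not used in the proofs).

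\bibitem{FG} E. M. Frih and P. M. Gauthier, \emph{Approximation of a function and its derivatives by entire functions of several variables}, Canad. Math. Bull. 31 (1988).

\bibitem{Go} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem{Gr} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. 68 (1958).

\bibitem{GR} H. Grauert and R. Remmert, \emph{Theory of Stein spaces}, Springer, 1979.

\bibitem{HH} A. R. Haj Saeedi Sadegh and N. Higson, \emph{Euler-like vector fields, deformation spaces and manifolds with filtered structure}, Doc. Math. 23 (2018).

\bibitem{HHK} P. Heinzner, A. T. Huckleberry and F. Kutzschebauch, \emph{A real analytic version of Abels' theorem and complexifications of proper Lie group actions}, Lecture Notes in Pure and Appl. Math. 173, Dekker, 1996.

\bibitem{Il} S. Illman, \emph{Every proper smooth action of a Lie group is equivalent to a real analytic action: a contribution to Hilbert's fifth problem}, Ann. of Math. Stud. 138, 1995.

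\bibitem{IK} S. Illman and M. Kankaanrinta, \emph{Three basic results for real analytic proper $G$-manifolds}, Math. Ann. 316 (2000).

\bibitem{Ka1} M. Kankaanrinta, \emph{Some basic results concerning $G$-invariant Riemannian metrics}, J. Lie Theory 18 (2008).

\bibitem{Ka2} M. Kankaanrinta, \emph{On real analytic orbifolds and Riemannian metrics}, arXiv:1211.6579.

\bibitem{Ku} F. Kutzschebauch, \emph{On the uniqueness of the analyticity of a proper $G$-action}, Manuscripta Math. 90 (1996).

\bibitem{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem{MT} D. Mart\'inez Torres, \emph{Proper Lie groupoids are real analytic}, arXiv:1612.09012.

\bibitem{Me} E. Meinrenken, \emph{Euler-like vector fields, normal forms, and isotropic embeddings}, arXiv:2001.10518.

\bibitem{Na1} R. Narasimhan, \emph{Imbedding of holomorphically complete complex spaces}, Amer. J. Math. 82 (1960).

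\bibitem{Na2} R. Narasimhan, \emph{The Levi problem for complex spaces II}, Math. Ann. 146 (1962).

\bibitem{Pa} R. S. Palais, \emph{On the existence of slices for actions of non-compact Lie groups}, Ann. of Math. 73 (1961).

\bibitem{Ro} M. Roberts, \emph{A note on coherent $G$-sheaves}, Math. Ann. 275 (1986).

\bibitem{Sc} G. W. Schwarz, \emph{The topology of algebraic quotients}, Progr. Math. 80, Birkh\"auser, 1989.

\bibitem{Sn} D. M. Snow, \emph{Reductive group actions on Stein spaces}, Math. Ann. 259 (1982).

\bibitem{We} A. Weinstein, \emph{Linearization of regular proper groupoids}, J. Inst. Math. Jussieu 1 (2002).

\bibitem{Wh} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934).

\bibitem{WB} H. Whitney and F. Bruhat, \emph{Quelques propri\'et\'es fondamentales des ensembles analytiques-r\'eels}, Comment. Math. Helv. 33 (1959).

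\bibitem{Z1} N. T. Zung, \emph{Linearization of proper groupoids}, arXiv:math/0301297.

\bibitem{Z2} N. T. Zung, \emph{Proper groupoids and momentum maps: linearization, affinity, and convexity}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006).

\end{thebibliography}

\end{document}
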